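\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}{\operatorname{cl}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{Lem}[theo]{Lemma}
\newtheorem{Prop}[theo]{Proposition}
\theoremstyle{definition}
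\newtheorem{Def}[theo]{Definition}
\newtheorem{rmq}[theo]{Remark}

\begin{document}
\title[Rescaled skein algebras and the AMU conjecture]{Rescaled skein algebras and the Andersen--Masbaum--Ueno conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Andersen--Masbaum--Ueno conjecture at prime levels for the third Johnson subgroup, and more generally for all elements of the Johnson kernel whose second Johnson invariant is nilpotent.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{BHMV}, Blanchet, Habegger, Masbaum and Vogel built the Witten--Reshetikhin--Turaev TQFTs from the Kauffman bracket. For each odd level $r$ they obtain a projective representation $\rho_r$ of the mapping class group of a surface, called the $SO(3)$ quantum representation. Dehn twists have finite order under $\rho_r$. Andersen, Masbaum and Ueno conjectured in \cite{AMU} that, in contrast, a mapping class with a pseudo-Anosov piece has infinite order under $\rho_r$ for all large $r$.

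The conjecture is proved for the four-holed sphere in \cite{AMU} and for the one-holed torus in \cite{San}. Further examples on surfaces with boundary are given in \cite{DK,EJ,MS}. The first pseudo-Anosov examples on closed surfaces are due to Detcherry \cite{Det}. Let $J_1\supset J_2\supset\cdots$ be the Johnson filtration, so that $J_1$ is the Torelli group and $J_2$ is the Johnson kernel. Detcherry shows that a non-trivial element of $[J_2,J_2]$, which is a subgroup of $J_4$, has infinite order under $\rho_p$ for all large primes $p$. He asks whether the same is true for $J_3$. It cannot be true for $J_2$, which contains Dehn twists.

Here we answer this question: we prove that $\rho_p(J_3)$ is torsion-free for every prime $p\ge5$, and so each non-trivial element of $J_3$ has infinite order at all large prime levels. The result extends beyond $J_3$. The second Johnson homomorphism $\tau_2$ maps $J_2$ to a representation of the symplectic group. We show that a non-trivial $\phi\in J_2$ has infinite order at all large prime levels as soon as $\tau_2(\phi)$ lies in the null cone of this representation. Our method does not apply to composite levels, and the general conjecture remains open.

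The main tool is a rescaling of the skein algebra, in which the elements vanishing at the trivial representation are divided by a uniformizer $h$ of the cyclotomic ring. This rescaling comes from the integral lattices of Gilmer, Masbaum and van Wamelen \cite{GMW,GM07}, whose reductions modulo $h$ are studied in \cite{GM14}. As in \cite{Det}, the last step is that no non-trivial root of unity is $p$-adically closer to $1$ than a primitive $p$-th root. The argument of \cite{Det} needs a matrix congruent to the identity modulo $h^2$. We only need its term of order $h$ to be a scalar plus a nilpotent, and we prove this by identifying that term with a quadratic element of the enveloping algebra of $\fsp_{2g}$. In characteristic zero, the relation between Dehn twists, filtered algebras of loops and Johnson homomorphisms is due to Kawazumi and Kuno \cite{KK} and, for skein algebras, to Tsuji \cite{Tsu}.

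The paper is arranged in three further sections. In Section \ref{S:skein} we recall the Johnson homomorphism and the quantum representations, and we study a filtration of the ring of trace functions. In Section \ref{S:rescaled} we introduce the rescaled algebra and prove the main results, Theorems \ref{T:main} and \ref{T:AMU}. In Section \ref{S:ex} we apply them to pseudo-Anosov maps made from two separating curves.

\section{The skein algebra and its classical limit}\label{S:skein}
Let $\Sigma$ be a closed connected oriented surface of genus $g\ge2$, with $\pi=\pi_1(\Sigma)$ and $H=H_1(\Sigma;\Z)$. Fix a prime $p\ge5$ and put $R=\Z_{(p)}$. We also fix a valuation ring $\cV$ of $\overline\Q$ above $p$, with maximal ideal $\fm$. Its residue field $\kk$ is an algebraic closure of $\mathbb F_p$. A subscript denotes extension of scalars.

\subsection{The second Johnson homomorphism}
Let $\pi=\Gamma_1\supset\Gamma_2\supset\cdots$ be the lower central series. The group $J_k$ consists of the mapping classes represented by an automorphism of $\pi$ which induces the identity on $\pi/\Gamma_{k+1}$.

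We regard $\Lambda^kH_R$ as the antisymmetric tensors in $H_R^{\otimes k}$. We regard $S^2\Lambda^2H_R$ as a submodule of $H_R^{\otimes4}$, with $\alpha\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$. For a symplectic basis $(a_i,b_i)$ of $H$ put $\omega=\sum_i(a_i\otimes b_i-b_i\otimes a_i)$, and set
$$U=S^2\Lambda^2H_R\big/\bigl(\Lambda^4H_R+\omega\,\Lambda^2H_R\bigr).$$
If $\gamma$ is a separating simple closed curve, let $\omega_\gamma$ be the same sum taken over a symplectic basis of the homology of one side of $\gamma$. The other side gives $\omega-\omega_\gamma$, so the class of $\omega_\gamma^2$ in $U$ only depends on $\gamma$.

\begin{Lem}\label{L:free}
The $R$-module $U$ is free.
\end{Lem}
\begin{proof}
Since $24$ is invertible, $\Lambda^4H_R$ is a direct summand of $S^2\Lambda^2H_R$. It is spanned by the Pl\"ucker quadrics, so the quotient is the degree $2$ part of the homogeneous coordinate ring of the Grassmannian of planes. This ring is a domain modulo $p$. Hence multiplication by $\omega$ from degree $1$ to degree $2$ is injective modulo $p$, and its cokernel $U$ is free.
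\end{proof}

We use the following known results.
\begin{theo}[Johnson, Morita]\label{T:JM}
The group $J_2$ is generated by the Dehn twists $T_\gamma$ along separating curves. There is a homomorphism $\tau_2:J_2\to U_\Q$ which vanishes on $J_3$ and satisfies $\tau_2(T_\gamma)=\omega_\gamma^2$.
\end{theo}
The first statement is in \cite{Joh}, and in \cite{Pow} for $g=2$. Up to a constant, $\tau_2$ is the second Johnson homomorphism, whose value on $T_\gamma$ is computed in \cite{Mor}. For a closed surface it takes values in the outer derivations of degree $2$ of the graded Lie algebra of $\pi$, and $U_\Q$ is the irreducible submodule of highest weight $(2,2)$ spanned by its image, see \cite{Hain}. By Lemma \ref{L:free} we can view $\tau_2(\phi)$ as an element of $U$.

\begin{Def}[nilpotent vector]
A vector $\tau\in U$ is \emph{nilpotent} if every homogeneous $\Sp(H_\C)$-invariant polynomial of positive degree on $U_\C$ vanishes at $\tau$. Equivalently, the closure of the $\Sp(H_\C)$-orbit of $\tau$ contains $0$.
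\end{Def}

\begin{Lem}\label{L:HM}
Let $\tau\in U$ be nilpotent. There are a cocharacter $\lambda$ of $\Sp(H_\kk)$ and an element $Y\in S^2\Lambda^2H_\kk$ such that $Y$ is a sum of vectors of positive $\lambda$-weight and $Y$ has the same image as $\tau$ in $U_\kk$.
\end{Lem}
\begin{proof}
Choose a split maximal torus and a Borel subgroup $B$ containing it, both defined over $\Z$. By the Hilbert--Mumford criterion there are a dominant cocharacter $\lambda_0$ and $s\in\Sp(H_{\overline\Q})$ such that $s^{-1}\tau$ lies in the sum of the positive $\lambda_0$-weight spaces of $U_{\overline\Q}$. This sum is $B$-stable. Since the flag variety is proper we have $\Sp(H_{\overline\Q})=\Sp(H_\cV)B(\overline\Q)$, so we can take $s\in\Sp(H_\cV)$. As $U_\cV$ is free, the components of $s^{-1}\tau$ of weight $\le0$ vanish in $U_\cV$, and hence in $U_\kk$. Let $\lambda$ be the reduction of $s\lambda_0s^{-1}$, and let $Y$ be the part of positive $\lambda$-weight of any lift to $S^2\Lambda^2H_\kk$ of the image of $\tau$.
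\end{proof}

\subsection{The quantum representations}\label{ss:quantum}
Let $\cA$ be the localization of $\Z[A]$ at the maximal ideal $(p,A+1)$, and put
$$h=A^{-1}-A.$$
Since $A$ and $1-A$ are units, $h$ generates the ideal $(A+1)$ and $\cA/h\cA=R$.

Let $\cS$ be the Kauffman bracket skein algebra of $\Sigma$ over $\cA$. It is spanned by the banded links in $\Sigma\times[0,1]$, modulo the Kauffman relations, and the product is given by stacking. It is a free $\cA$-module with basis the multicurves without contractible component, see \cite{PS}. The reflection of $[0,1]$, together with $A\mapsto A^{-1}$, induces an anti-involution $x\mapsto\bar x$ of $\cS$. It fixes each multicurve and sends $h$ to $-h$. We say that $x$ is \emph{symmetric} if $\bar x=x$.

Let $\zeta$ be a primitive $p$-th root of unity and let $\cO=\cV\cap\Q(\zeta)$. We specialize $A$ to $-\zeta$. This maps $\cA$ to the discrete valuation ring $\cO$, and $h$ to the uniformizer $\zeta-\zeta^{-1}$, which we still denote by $h$.

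Embed $\Sigma$ as a Heegaard surface in $S^3$. The Kauffman bracket $\langle\ \rangle$, normalized by $\langle\varnothing\rangle=1$, pairs the skein modules over $\Q(\zeta)$ of the two handlebodies. Let $V$ be the quotient of the first one by the kernel of this pairing. Gluing a collar gives an algebra map $\sigma:\cS\to\End(V)$. The following facts are proved in \cite{BHMV}.
\begin{enumerate}
\item The space $V$ is finite dimensional and carries the projective representation $\rho_p$.
\item For a simple closed curve $\gamma$ there are orthogonal idempotents $e_m$ with sum $1$, possibly zero, such that
\begin{equation}\label{E:curve}
\sigma(\gamma)=-\sum_{m=1}^{(p-1)/2}(\zeta^{2m}+\zeta^{-2m})\,e_m .
\end{equation}
\item With a suitable convention for the direction of Dehn twists, $\rho_p(T_\gamma)$ is the class of
\begin{equation}\label{E:twist}
\widetilde T_\gamma=\sum_{m=1}^{(p-1)/2}\zeta^{m^2}e_m .
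\end{equation}
\end{enumerate}
We also need asymptotic faithfulness, in the form recalled in \cite[Section 3]{Det}.
\begin{theo}[\cite{And,FWW}]\label{T:faithful}
If a mapping class $\phi$ is not central, then $\rho_p(\phi)\ne1$ for all large enough primes $p$.
\end{theo}

\subsection{The ring of traces}
Each $X\in R[\pi]$ defines a matrix valued function on $\Hom(\pi,SL_2(\C))$, whose trace we denote by $\tr X$. Let $\iota$ be the linear map of $R[\pi]$ which inverts the elements of $\pi$. As a matrix valued function $X+\iota X$ is the scalar $\tr X$, so that
\begin{equation}\label{E:CH}
\tr X\,\tr Y=\tr\bigl((X+\iota X)Y\bigr).
\end{equation}
Thus $\cT=\tr R[\pi]$ is a ring. Sending $A$ to $-1$ and a knot homotopic to $\alpha$ to $-\tr\alpha$ defines a surjective ring map $\cl:\cS\to\cT$. The trace functions of the basis multicurves are linearly independent, see \cite{PS,CM}. Hence the kernel of $\cl$ is $h\cS$. Note that $\cl(\bar x)=\cl(x)$.

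Let $\fa$ be the augmentation ideal of $R[\pi]$ and put $F^k=\tr(\fa^k)$. Since $\fa/\fa^2=H_R$, there are surjective linear maps
$$t_k:H_R^{\otimes k}\to F^k/F^{k+1},\qquad x_1\otimes\cdots\otimes x_k\mapsto\tr\bigl((x_1-1)\cdots(x_k-1)\bigr).$$
Here and below we use the same letter for a loop and its homology class.

\begin{Lem}\label{L:traces}
The filtration has the following properties.
\begin{enumerate}
\item $F^jF^k\subset F^{j+k}$, and $F^1=F^2$ is the ideal of the functions which vanish at the trivial representation.
\item $F^{k+2}=F^2F^k$ for $k\ge2$.
\item Writing $t_{ij}=t_2(x_i\otimes x_j)$, we have in $F^4/F^5$
$$2\,t_4(x_1\otimes x_2\otimes x_3\otimes x_4)=t_{12}t_{34}-t_{13}t_{24}+t_{14}t_{23}.$$
\item The map $t_4$ vanishes on $\Lambda^4H_R+\omega\,\Lambda^2H_R$.
\end{enumerate}
\end{Lem}
\begin{proof}
The first inclusion follows from \eqref{E:CH}. For $X\in\fa$ we have $X+\iota X\in\fa^2$ and $\tr X=\frac12\tr(X+\iota X)$, so $F^1=F^2$. The value of $\tr X$ at the trivial representation is twice the augmentation of $X$. This proves (1).

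Let $X_1,\dots,X_4\in\fa$ and $Y\in\fa^{k-2}$, and consider $\tr(X_1X_2X_3X_4Y)$. The element $\frac12(X_i-\iota X_i)$ is traceless and congruent to $X_i$ modulo $\fa^2$. By \eqref{E:CH}, substituting it for $X_i$ changes the trace by an element of $F^2F^{k+1}$. So for (2) and (3) we may assume that the $X_i$ are traceless. Then, as matrix valued functions,
\begin{equation}\label{E:Cliff}
X_iX_j+X_jX_i=\tr(X_iX_j).
\end{equation}
The alternating sum of the $24$ products of $X_1,\dots,X_4$ is zero, because the traceless matrices form a space of dimension $3$. Reordering each product with \eqref{E:Cliff}, we find that $24X_1X_2X_3X_4$ is an integral combination of terms $\tr(X_iX_j)X_lX_m$. This gives (2). For (3) take $Y=1$, move $X_1$ from the first to the last position with \eqref{E:Cliff}, and use the cyclicity of the trace.

Finally, $t_4$ is invariant under a $4$-cycle, which is an odd permutation, so it kills $\Lambda^4H_R$. The relation $\prod_i[a_i,b_i]=1$ shows that $\omega$ maps to zero in $\fa^2/\fa^3$. This proves (4).
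\end{proof}

As $\cT$ is commutative, the formula $\{\cl x,\cl y\}=\cl\bigl(h^{-1}(xy-yx)\bigr)$ defines a Poisson bracket on $\cT$. To pass from one stacking order of two knots to the other one changes their crossings one at a time, and each change contributes $\pm h$ times the difference of the two smoothings. This gives the formula of \cite{Tur,BFK}:
\begin{equation}\label{E:Poisson}
\{\tr X,\tr Y\}=\tr\,[X+\iota X,Y]_G .
\end{equation}
Here $[\alpha,\beta]_G=\sum_{z\in\alpha\cap\beta}\epsilon_z\,\alpha_z\beta_z$ is the Goldman bracket of two free loops in general position \cite{Gol}. We fix the overall sign of the local intersection numbers $\epsilon_z$ so that \eqref{E:Poisson} holds, and we write $x\cdot y$ for the resulting intersection form.

For $x\in H_R$ let $N_x\in\fsp(H_R)$ be the map $y\mapsto(x\cdot y)x$. The rule $x\otimes x\mapsto N_x$ identifies the symmetric tensors with $\fsp(H_R)$, equivariantly. Since $t_2$ is symmetric, there is a surjective linear map
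$$q:\fsp(H_R)\to F^2/F^3,\qquad q(N_x)=\tfrac14\,t_2(x\otimes x).$$
From $(x-1)^2\equiv x+x^{-1}-2$ modulo $\fa^3$ we see that $q(N_x)$ is the class of $\frac12(\tr x-2)$ for any loop $x$.

\begin{Lem}\label{L:bracket}
For $j,k\ge2$ we have $\{F^j,F^k\}\subset F^{j+k-2}$. For $\xi,\eta\in\fsp(H_R)$ and $Y\in H_R^{\otimes k}$ we have
$$\{q(\xi),t_k(Y)\}=t_k(\xi Y)\qquad\text{and}\qquad\{q(\xi),q(\eta)\}=q([\xi,\eta]).$$
\end{Lem}
\begin{proof}
This is a computation in the style of \cite{KK}. Let $X=(x_1-1)\cdots(x_j-1)$ and $Y=(y_1-1)\cdots(y_k-1)$. Put
$$X_i=(x_{i+1}-1)\cdots(x_j-1)(x_1-1)\cdots(x_{i-1}-1)$$
and define $Y_l$ in the same way. Represent the $x_i$ and the $y_l$ by loops in general position, based at two different points. After expanding $X$ and $Y$, a point $z\in x_i\cap y_l$ contributes $\epsilon_zX_iu_zY_lu'_z$ to $[X,Y]_G$, for some $u_z,u'_z\in\pi$. Therefore
$$\tr\,[X,Y]_G\equiv\sum_{i,l}(x_i\cdot y_l)\tr(X_iY_l)\pmod{F^{j+k-1}}.$$
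With \eqref{E:Poisson} this proves the inclusion. Now take $X=(x-1)^2$, so that $X+\iota X\equiv2X$ modulo $\fa^3$. We get that $\{\frac14\tr X,\tr Y\}$ is congruent to $\sum_l(x\cdot y_l)\tr((x-1)Y_l)$ modulo $F^{k+1}$. This is the first formula for $\xi=N_x$, and the general case follows by linearity. The second formula is the case $k=2$ of the first.
\end{proof}

\section{The rescaled algebra and the order of mapping classes}\label{S:rescaled}
\subsection{Divisibility of the Kauffman bracket}
Let $L$ be a banded link in $S^3$ in which some components are marked. We replace each marked component $K$ by $K+2$, that is, we set
$$\langle\!\langle L\rangle\!\rangle=\sum_{L'}2^{|L|-|L'|}\langle L'\rangle\in\Z[A^{\pm1}].$$
Here $L'$ runs over the sublinks which contain all the unmarked components, and $|L|$ is the number of components. The next lemma is due to Gilmer, Masbaum and van Wamelen \cite{GMW}. We include a short proof.

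\begin{Lem}\label{L:div}
If $L$ has at least $m$ marked components, then $(1+A)^m$ divides $\langle\!\langle L\rangle\!\rangle$.
\end{Lem}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Suppose that $L_+$ and $L_-$ differ by one crossing change, and let $L_0,L_\infty$ be the two smoothings. Only the sublinks which contain both strands are affected, so
$$\langle\!\langle L_+\rangle\!\rangle-\langle\!\langle L_-\rangle\!\rangle=(A-A^{-1})\bigl(\langle\!\langle L_0\rangle\!\rangle-\langle\!\langle L_\infty\rangle\!\rangle\bigr),$$
where the smoothed components are unmarked. At least $m-1$ marks remain, unless the two strands belong to two different marked components. In that case each smoothing merges them into one component. Marking this component adds the same term to $\langle\!\langle L_0\rangle\!\rangle$ and to $\langle\!\langle L_\infty\rangle\!\rangle$, so again we may assume that there are at least $m-1$ marks. By induction, crossing changes preserve $\langle\!\langle L\rangle\!\rangle$ modulo $(1+A)^m$. Finally, for an unlink each marked component of framing $n$ contributes a factor $2-(-A^3)^n(A^2+A^{-2})$, which vanishes at $A=-1$.
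\end{proof}

\subsection{The rescaled algebra}
Let $I=\cl^{-1}(F^2)$. It is the two-sided ideal of $\cS$ generated by $h$ and the elements $\gamma+2$, where $\gamma$ is a simple closed curve, and we have $\cS=R\oplus I$.

\begin{Def}[rescaled algebra]
The \emph{rescaled algebra} $\cE$ is the $\cO$-subalgebra of $\End(V)$ generated by $h^{-1}\sigma(I)$. Its \emph{reduction} is $\cB=\cE\otimes_\cO\kk$.
\end{Def}
Since $\sigma(\cS)\subset R+h\cE$, every element of $\sigma(\cS)$ becomes a scalar in $\cB$.

\begin{Prop}\label{P:finite}
The $\cO$-module $\cE$ is finitely generated. In particular $\cB$ is finite dimensional.
\end{Prop}
\begin{proof}
The ideal $I^n$ is spanned over $\cA$ by the products of $h^{n-m}$ with a link having $m$ marked components, for $0\le m\le n$. By Lemma \ref{L:div}, for $e\in\cE$ and links $L,L'$ in the two handlebodies, the pairing of $eL$ with $L'$ lies in $\cO$. Let $L$ and $L'$ run through links giving bases of $V$ and of its dual. These matrix coefficients embed $\cE$ in a free $\cO$-module of finite rank.
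\end{proof}

\begin{Lem}\label{L:sym}
Every $f\in\cT$ has a symmetric lift in $\cS$. Two symmetric lifts of $f$ differ by an element of $h^2\cS$.
\end{Lem}
\begin{proof}
If $x$ is a lift then $\frac12(x+\bar x)$ is a symmetric lift. If $hy$ is symmetric then $\bar y=-y$. Since $\cl(\bar y)=\cl(y)$, this gives $\cl(y)=0$ and $y\in h\cS$.
\end{proof}

For $f\in F^2$ with symmetric lift $x$, let $v(f)\in\cB$ be the image of $h^{-1}\sigma(x)$. By Lemma \ref{L:sym} this defines a linear map $v:F^2\to\cB$. Its image generates $\cB$, because each element of $I$ is the sum of a symmetric element of $I$ and an element of $h\cS$. In any associative algebra we write $x\circ y=\frac12(xy+yx)$.

\begin{Lem}\label{L:v}
The map $v$ has the following properties.
\begin{enumerate}
\item $v(F^4)=0$.
\item $[v(f),v(f')]=v(\{f,f'\})$ for $f,f'\in F^2$.
\item Let $x\in\cS$ be symmetric, with $\cl(x)=\sum_if_if'_i$ and $f_i,f'_i\in F^2$. Then $h^{-2}\sigma(x)$ lies in $\cE$, and its image in $\cB$ differs from $\sum_iv(f_i)\circ v(f'_i)$ by a scalar.
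\end{enumerate}
\end{Lem}
\begin{proof}
Let $y,y'$ be symmetric lifts of $f,f'\in F^2$. Then $y\circ y'$ is a symmetric lift of $ff'$, and $\sigma(y\circ y')\in h^2\cE$. As $F^4=F^2F^2$, this proves (1). The element $h^{-1}(yy'-y'y)$ is a symmetric lift of $\{f,f'\}\in F^2$, which proves (2). For (3), choose symmetric lifts $y_i,y'_i$ of $f_i,f'_i$. By Lemma \ref{L:sym} we have $x=\sum_iy_i\circ y'_i+h^2z$ with $z\in\cS$, and $\sigma(z)$ is a scalar in $\cB$.
\end{proof}

\begin{Prop}\label{P:nil}
The two-sided ideal $\fN$ of $\cB$ generated by $v(F^3)$ is nilpotent.
\end{Prop}
\begin{proof}
Let $W$ be the $\kk$-span of $v(F^3)$. Lemmas \ref{L:bracket} and \ref{L:v} give $[v(F^2),W]\subset W$ and $[W,W]=0$. Hence $\fN=W\cB=\cB W$ and $\fN^n=W^n\cB$. It is therefore enough to show that $W$ is spanned by elements of square zero.

Let $y,y'$ be symmetric lifts of $f,f'\in F^3$. The image of $h^{-2}\sigma(y\circ y')$ in $\cB$ is $v(f)v(f')$. On the other hand $ff'\in F^6=F^2F^4$, so parts (3) and (1) of Lemma \ref{L:v} show that this image is a scalar. Thus the product of two elements of $W$ is a scalar.

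Let $\xi\in\fsp(H_R)$ act by $1$ on the $a_i$ and by $-1$ on the $b_i$, and let $f_0\in F^2$ represent $q(\xi)$. The map $v\,t_3$ exhibits $W$ as a quotient of $H_\kk^{\otimes3}$, and by Lemma \ref{L:bracket} it intertwines $\xi$ with $[v(f_0),\,\cdot\,]$. So $W$ is spanned by eigenvectors $w$ with eigenvalues $\mu\in\{\pm1,\pm3\}$. As $w^2$ is a scalar we get $0=[v(f_0),w^2]=2\mu w^2$. Since $p\ge5$, it follows that $w^2=0$.
\end{proof}

By Lemmas \ref{L:bracket} and \ref{L:v}, the composite $v\,q$ is a morphism of Lie algebras into $\cB/\fN$. It extends to a surjective morphism from the enveloping algebra
$$\theta:\mathcal U(\fsp(H_\kk))\to\cB/\fN .$$
Let $\mathfrak u$ be the restricted enveloping algebra of $\fsp(H_\kk)$. It is the finite dimensional quotient of $\mathcal U(\fsp(H_\kk))$ by the central elements $\xi^p-\xi^{[p]}$, where $\xi^{[p]}$ is the $p$-th power of the matrix $\xi$.

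\begin{Prop}\label{P:restricted}
On every simple $\cB/\fN$-module, the action of $\mathcal U(\fsp(H_\kk))$ factors through $\mathfrak u$.
\end{Prop}
\begin{proof}
Let $x\in H$ be primitive and represent it by a simple closed curve $\gamma$. Then $\theta(N_x)$ is the image of $-\frac12h^{-1}\sigma(\gamma+2)$. By \eqref{E:curve},
\begin{equation}\label{E:plus2}
\sigma(\gamma+2)=-h^2\sum_m[m]^2e_m,\qquad[m]=\frac{\zeta^m-\zeta^{-m}}{\zeta-\zeta^{-1}}\equiv m\pmod h.
\end{equation}
So $h^{-1}\sigma(\gamma+2)$ is killed by a monic polynomial whose roots lie in $h\cO$, and $\theta(N_x)$ is nilpotent. We have $N_x^{[p]}=0$, so $N_x^p$ is central in the enveloping algebra. On a simple module it acts by a scalar, which must be zero. The elements $N_x$ with $x$ primitive span $\fsp(H_\kk)$, and the map $\xi\mapsto\xi^p-\xi^{[p]}$ is $p$-semilinear. Hence all the elements $\xi^p-\xi^{[p]}$ act by zero.
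\end{proof}

For $x_1,\dots,x_4\in H_\kk$ put $\xi_{ij}=\frac12(N_{x_i+x_j}-N_{x_i}-N_{x_j})$, which is bilinear in $x_i$ and $x_j$. Define an $\Sp(H_\kk)$-equivariant linear map $\Theta:H_\kk^{\otimes4}\to\mathcal U(\fsp(H_\kk))$ by
$$\Theta(x_1\otimes x_2\otimes x_3\otimes x_4)=8\,(\xi_{12}\circ\xi_{34}-\xi_{13}\circ\xi_{24}+\xi_{14}\circ\xi_{23}).$$

\begin{Prop}\label{P:symbol}
Let $x\in\cS$ be symmetric with $\cl(x)\in F^4$. Assume that the class of $\cl(x)$ in $F^4/F^5$ is $t_4(Y)$, where $Y\in S^2\Lambda^2H_R$. Then $h^{-2}\sigma(x)\in\cE$, and its image in $\cB/\fN$ differs from $\theta\Theta(Y)$ by a scalar. If moreover the class of $Y$ in $U$ is nilpotent, then the image of $h^{-2}\sigma(x)$ in $\cB$ is the sum of a scalar and a nilpotent element.
\end{Prop}
\begin{proof}
Over $R$ we have $t_2(x_i\otimes x_j)=4q(\xi_{ij})$. So Lemma \ref{L:traces}(3) writes $\cl(x)$, modulo $F^5$, as the sum of products of two elements of $F^2$ which corresponds to $\Theta(Y)$. The remainder lies in $F^5=F^2F^3$. Apply Lemma \ref{L:v}(3) to this decomposition. The remainder contributes an element of $\fN$, and the first claim follows.

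Taking $x=0$ and using Lemma \ref{L:traces}(4), we see that $\theta\Theta$ takes scalar values on $\Lambda^4H_\kk+\omega\,\Lambda^2H_\kk$. Hence, up to a scalar, $\theta\Theta(Y)$ only depends on the class of $Y$ in $U_\kk$. In the nilpotent case, Lemma \ref{L:HM} allows us to replace $Y$ by a sum $Y'$ of vectors of positive weight for a cocharacter $\lambda$. This cocharacter defines a $\Z$-grading of $\mathfrak u$, in which $\Theta(Y')$ only has components of positive degree. Since $\mathfrak u$ is finite dimensional, $\Theta(Y')$ is nilpotent in $\mathfrak u$. By Proposition \ref{P:restricted}, $\theta\Theta(Y')$ acts nilpotently on every simple module of the finite dimensional algebra $\cB/\fN$, so it is nilpotent. We conclude with Proposition \ref{P:nil}.
\end{proof}

\subsection{The order of a mapping class}
\begin{Lem}\label{L:sep}
Let $\gamma$ be a separating simple closed curve. Then $\cl(\gamma+2)$ lies in $F^4$ and its class is $-\frac12t_4(\omega_\gamma^2)$. The operators $c_\gamma=h^{-2}\sigma(\gamma+2)$ and $\widetilde T_\gamma^{\pm1}$ lie in $\cE$, and
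$$\widetilde T_\gamma^{\pm1}\equiv1\mp\tfrac h2\,c_\gamma\pmod{h^2\cE}.$$
\end{Lem}
\begin{proof}
The curve $\gamma$ is freely homotopic to the product of the commutators of a standard system of generators of one of its sides. Thus $\gamma-1$ lies in $\fa^2$, and its class in $\fa^2/\fa^3$ is the image of $\pm\omega_\gamma$. The first claim follows from
$$\cl(\gamma+2)=2-\tr\gamma=\tfrac12\tr\bigl((\gamma-1)(\gamma^{-1}-1)\bigr).$$
As $\gamma+2$ is symmetric, Proposition \ref{P:symbol} gives $c_\gamma\in\cE$. By \eqref{E:plus2} we have $c_\gamma=-\sum_m[m]^2e_m$. For $1\le m\le\frac{p-1}2$ the numbers $[m]^2$ are distinct modulo $h$, so Lagrange interpolation gives $e_m\in\cO[c_\gamma]\subset\cE$. The congruence now follows from \eqref{E:twist}, because $\zeta^{\pm m^2}\equiv1\pm\frac h2[m]^2$ modulo $h^2$.
\end{proof}

The next lemma is a variant of the criterion in \cite[Section 2]{Det}.
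\begin{Lem}\label{L:criterion}
Let $e\in\cE$ be an element whose image in $\cB$ is the sum of a scalar and a nilpotent element. If $1+he$ has finite order in $\operatorname{PGL}(V)$, then it is a scalar.
\end{Lem}
\begin{proof}
Lift the scalar to $c\in\cV$. For some $n$ we have $(e-c)^n=te'$, with $t\in\fm$ and $e'\in\cE_\cV$. By Proposition \ref{P:finite} the eigenvalues of $e'$ are integral over $\cV$, so they lie in $\cV$. Hence the eigenvalues of $e$ lie in $c+\fm$, and the ratio $u$ of two eigenvalues of $1+he$ satisfies $u-1\in h\fm$.

If $1+he$ has finite projective order, then it is diagonalizable over $\overline\Q$ and each $u$ is a root of unity. For a root of unity $u\ne1$, the number $u-1$ divides $\zeta-1$ in $\cV$. Indeed it is a unit unless $u$ has order a power of $p$, and in that case $\zeta$ is a power of $u$. Since $h$ is a unit multiple of $\zeta-1$, this excludes $u-1\in h\fm$. So all the eigenvalues are equal.
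\end{proof}

\begin{theo}\label{T:main}
Let $p\ge5$ be a prime and let $\phi\in J_2$ be such that $\tau_2(\phi)$ is nilpotent. Then $\rho_p(\phi)$ is either trivial or of infinite order. In particular, the group $\rho_p(J_3)$ is torsion-free.
\end{theo}
\begin{proof}
By Theorem \ref{T:JM} we can write $\phi=\prod_iT_{\gamma_i}^{n_i}$ with $\gamma_i$ separating. Put
$$x=\sum_in_i(\gamma_i+2)\in\cS\qquad\text{and}\qquad Y=-\tfrac12\sum_in_i\,\omega_{\gamma_i}^2 .$$
By Lemma \ref{L:sep}, $\rho_p(\phi)$ is represented by an operator $1+he$ with $e\in\cE$ and
$$e\equiv-\tfrac12\,h^{-2}\sigma(x)\pmod{h\cE}.$$
The element $x$ is symmetric, and $\cl(x)\in F^4$ has class $t_4(Y)$. The class of $Y$ in $U$ is $-\frac12\tau_2(\phi)$, which is nilpotent. By Proposition \ref{P:symbol}, the image of $e$ in $\cB$ is a scalar plus a nilpotent element, and Lemma \ref{L:criterion} applies. The last statement follows because $\tau_2$ vanishes on $J_3$.
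\end{proof}

\begin{theo}\label{T:AMU}
Let $\phi\in J_2$ be non-trivial and assume that $\tau_2(\phi)$ is nilpotent, for instance that $\phi\in J_3$. Then $\rho_p(\phi)$ has infinite order for all large enough primes $p$.
\end{theo}
\begin{proof}
The center of the mapping class group is trivial for $g\ge3$. For $g=2$ it is generated by the hyperelliptic involution, which is not in $J_1$. So $\phi$ is not central, and Theorems \ref{T:faithful} and \ref{T:main} give the result.
\end{proof}

In particular such a $\phi$ has a pseudo-Anosov piece. Otherwise a power of $\phi$ would be a product of commuting Dehn twists, and $\rho_p(\phi)$ would have finite order for all $p$.

\begin{rmq}
The result extends to surfaces with boundary by the gluing argument of \cite[Section 3]{Det}. Let $S$ be a compact connected oriented surface, and let $\Sigma$ be obtained by gluing a one-holed torus to each boundary component. The space $V$ of $\Sigma$ is a direct sum of copies of the spaces $V(S,c)$, where $c$ is a coloring of $\partial S$. A mapping class $\phi$ of $S$ is a product of Dehn twists, so it acts on each summand with determinant a root of unity. If it has finite projective order on each $V(S,c)$, then it has finite order on $V$. Thus, when the extension of $\phi$ by the identity satisfies the hypotheses of Theorem \ref{T:AMU}, for each large prime $p$ there is a coloring $c$ for which $\phi$ has infinite projective order on $V(S,c)$. If $S$ has one boundary component, this applies to every non-trivial element of $J_3(S)$.
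\end{rmq}

\section{Examples from pairs of separating curves}\label{S:ex}
Nilpotency of $\tau_2$ can be checked by linear algebra for words in two Dehn twists. For a separating curve $\gamma$ with a chosen side, let $P_\gamma\in\End(H)$ be the projection onto the homology of this side along the homology of the other one. The intersection form identifies $\Lambda^2H_\C$ with the self-adjoint endomorphisms of $H_\C$. We normalize this identification so that $\omega$ corresponds to the identity. Then $\omega_\gamma$ corresponds to $P_\gamma$.

\begin{Prop}\label{P:two}
Let $\gamma$ and $\delta$ be separating curves such that $P_\gamma-P_\delta$ is nilpotent. Let $\phi$ be a word in $T_\gamma$ and $T_\delta$ whose exponents add up to zero. Then $\tau_2(\phi)$ is nilpotent.
\end{Prop}
\begin{proof}
We have $\tau_2(\phi)=n(\omega_\gamma^2-\omega_\delta^2)$ for some integer $n$. Let $Q$ be a homogeneous invariant polynomial of positive degree on $U_\C$. The function $(\alpha,\beta)\mapsto Q(\alpha^2-\beta^2)$ is an $\Sp(H_\C)$-invariant polynomial in two self-adjoint endomorphisms. By \cite{Pro} it is a polynomial in the traces of words in $\alpha$ and $\beta$.

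Put $D=P_\gamma-P_\delta$. The relations
$$DP_\gamma=(1-P_\delta)D\qquad\text{and}\qquad DP_\delta=(1-P_\gamma)D$$
show that $D$ generates a nilpotent ideal in the algebra generated by $P_\gamma$ and $P_\delta$. So each word has the same trace at $(P_\gamma,P_\delta)$ as at $(P_\gamma,P_\gamma)$. Hence $Q(\omega_\gamma^2-\omega_\delta^2)=Q(0)=0$.
\end{proof}

If $\delta=f(\gamma)$ with $f$ in the Torelli group, then $P_\delta=P_\gamma$ and $T_\gamma T_\delta^{-1}=[T_\gamma,f]$ lies in $J_3$. Our last example shows that Theorem \ref{T:AMU} also covers pseudo-Anosov maps with no non-trivial power in $J_3$.

\begin{Prop}
For every $g\ge2$ there are separating curves $\gamma$ and $\delta$ such that $\phi=T_\gamma T_\delta^{-1}$ is pseudo-Anosov and $\tau_2(\phi)$ is nilpotent and non-zero. In particular $\rho_p(\phi)$ has infinite order for all large enough primes $p$.
\end{Prop}
\begin{proof}
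Let $\gamma$ be an essential separating curve and write $P=P_\gamma$. Choose a simple closed curve $c$ whose class $x$ satisfies $Px\ne0$ and $Px\ne x$. Let $f$ be a high power of a pseudo-Anosov element of the Torelli group, and put $\delta=fT_c(\gamma)$. Then $\gamma$ and $\delta$ fill $\Sigma$, so $\phi$ is pseudo-Anosov by \cite{Thu}.

The map $fT_c$ acts on $H$ by $1\pm N_x$. Since $x\cdot Px=0$ we have $N_xPN_x=0$, and so
$$P_\delta-P=\pm(N_xP-PN_x).$$
This map sends $y$ to $\pm\bigl((Px\cdot y)\,x-(x\cdot y)\,Px\bigr)$. It is non-zero because $x$ and $Px$ are independent, and its square is zero because $x\cdot Px=0$. By Proposition \ref{P:two}, $\tau_2(\phi)$ is nilpotent.

The elements of $U_\C$ define functions on the irreducible variety of pairs of covectors on which $\omega$ vanishes. The only elements of $\Lambda^2H_\C$ which vanish on this variety are the multiples of $\omega$. Now $\tau_2(\phi)=(\omega_\gamma-\omega_\delta)(\omega_\gamma+\omega_\delta)$, and neither factor is a multiple of $\omega$. Indeed $P-P_\delta$ is a non-zero nilpotent, and $P+P_\delta$ has the same eigenvalues $0$ and $2$ as $2P$. Hence $\tau_2(\phi)\ne0$.
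\end{proof}

\end{document}
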